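\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iab}{I_{\mathrm{ab}}}
\newcommand{\Ifin}{I_{\mathrm{fin}}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\title{The Ultimate Independence Ratio and Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ultimate independence ratio $I(X)$ of a graph is the limit of the independence ratios of its Cartesian powers. The standard lower bounds on it come from homomorphisms to Cayley graphs of finite groups whose connection sets are closed under conjugation. Candela, Catal\'a, Hancock, Kabela, Kr\'al', Lamaison and Vena asked for a graph on which the best bound from abelian groups is not tight.

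We prove that the best bound from all finite groups together is not tight. For every $K$ we give a graph $X$, of degree bounded by an absolute constant, such that every such Cayley graph receiving a homomorphism from $X$ has independence ratio at most $\frac12-K\bigl(\frac12-I(X)\bigr)$, where $I(X)<\frac12$. The same estimate holds for the ultimate independence ratio of every finite weakly hom-idempotent graph to which $X$ maps.

The examples are finite Borsuk graphs on the $2$-sphere, and the large independent sets in their powers come from the unit quaternions. To show that no finite group can replace the quaternions, we turn an independent set into a character and apply a theorem of Nikolov and Segal on commutators. For abelian groups the proof is elementary, and it places the loss between the square root of a logarithm and a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

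A single independent set in a group can give independent sets in every Cartesian power of a graph. Suppose that the vertices of $X$ are labelled by elements of a group $G$, so that the labels of adjacent vertices differ by an element of a set $S$ closed under conjugation. Label each vertex of the Cartesian power $X^k$ by the product of the labels of its coordinates. Adjacent vertices again differ by an element of $S$, and so an independent set of $\Cay(G,S)$ pulls back to $X^k$ for all $k$ at once. This paper asks whether finite groups $G$ account in this way for the largest independent sets in high powers of $X$.

Write $i(X)=\alpha(X)/|V(X)|$ for the \textsl{independence ratio} of a finite graph. Hell, Yu and Zhou \cite{HYZ} showed that $i(X^k)$ is non-increasing in $k$, and introduced the \textsl{ultimate independence ratio}
\[
  I(X)=\lim_{k\to\infty}i(X^k).
\]
Its study goes back to the work of Albertson and Collins \cite{AC} on obstructions to graph homomorphisms. Hahn, Hell and Poljak \cite{HHP} proved that $1/\chi(X)\le I(X)\le1/\chi_f(X)$. Zhu \cite{Zhu} showed that both inequalities can be strict for the same graph, and that $\chi$ can be replaced by the circular chromatic number. Recent work gives upper bounds for odd wheels \cite{CKP} and for Kneser graphs \cite{Shift}.

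An upper bound on $I(X)$ can be read off a single power. A lower bound must hold for all powers, and the ones we know in the literature are instances of the construction above. Call a Cayley graph \textsl{normal} if its connection set is closed under conjugation, write $X\to Z$ if there is a homomorphism from $X$ to $Z$, and put
\begin{align*}
 \Iab(X)&=\sup\{i(Z): X\to Z,\ Z\text{ a Cayley graph of a finite abelian group}\},\\
 \Ifin(X)&=\sup\{i(Z): X\to Z,\ Z\text{ a normal Cayley graph of a finite group}\}.
\end{align*}
Then
\[
  \Iab(X)\le\Ifin(X)\le I(X).
\]
Complete graphs and circular cliques are circulants, so $\Iab$ includes the chromatic and circular chromatic bounds. By a theorem of Larose, Laviolette and Tardif \cite{LLT}, the bound $\Ifin$ includes everything that can be obtained by mapping $X$ to a finite \textsl{weakly hom-idempotent} graph, that is, a graph $Y$ with $Y^{k+1}\to Y^k$ for some $k$.

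The inequality $\Iab\le I$ appears in Zhu's 1996 paper \cite{Zhu}. Candela et al.\ \cite{CCHKKLV} studied $\chi_g=1/\Iab$ under the name \textsl{gyrochromatic number}, and asked for graphs on which it differs from the \textsl{ultimate fractional chromatic number} $\chi_F=1/I$. One could hope to find such a graph among the normal Cayley graphs of non-abelian groups, and to restore equality by passing from $\Iab$ to $\Ifin$. An identity $I=\Ifin$ would also give an algorithm for approximating $I$, since the left side can be approached from above and the right side from below. We show that there is no such identity.

In Section~\ref{sec:borsuk} we define, for each small $\theta>0$, a graph $X_\theta$ of bounded degree on $O(\theta^{-2})$ vertices. Its vertices are well-spaced points of the $2$-sphere, and two are adjacent when they are within $2\theta$ of being antipodal. Multiplication of unit quaternions shows that $\frac12-I(X_\theta)$ has order $\theta$ (Proposition~\ref{prop:quaternion}). Our main result is that
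\[
  \frac{\frac12-\Ifin(X_\theta)}{\frac12-I(X_\theta)}\longrightarrow\infty
  \qquad\text{as }\theta\to0
\]
(Theorem~\ref{thm:main} and Corollary~\ref{cor:summary}). Thus a compact Lie group produces independent sets in the powers of a finite graph that are denser than any produced by a finite group. If only abelian groups are allowed, then the ratio lies between constant multiples of $\sqrt{\log(1/\theta)}$ and $\log(1/\theta)$ (Theorem~\ref{thm:abelian}). In particular, the question of \cite{CCHKKLV} has an answer in which $(\chi_g-2)/(\chi_F-2)$ is arbitrarily large. All of these examples are close to bipartite, and we do not show that $\chi_g/\chi_F$ is unbounded.

The proof has three steps. In Section~\ref{sec:characters} we show that a finite normal Cayley graph of independence ratio $\frac12-\eta$ has a representation in which every element of the connection set is within $200\eta$ of $-1$, in normalized Hilbert--Schmidt norm. The usual eigenvalue argument gives only $O(\sqrt\eta)$, which is too weak here. The improvement is in the spirit of the Buser inequality for abelian Cayley graphs \cite{KKRT}, and we derive it from a sumset lemma of Petridis \cite{Pet}. In Section~\ref{sec:abelian} we treat abelian groups. There the Borsuk--Ulam theorem forces a defect at every scale, and the defects add up to a logarithm, as they do in the energy of a Ginzburg--Landau vortex \cite{BBH}. In Section~\ref{sec:finite} we reduce the general case to the abelian one. We use an idea of Nikolov, Schneider and Thom \cite{NST}, who deduced from a theorem of Nikolov and Segal \cite{NS} that a non-abelian connected Lie group cannot be approximated by finite groups with invariant metrics. This step, and no other, depends on the classification of finite simple groups. We close with some open problems.

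\section{Cartesian power preliminaries}\label{sec:prelim}

The \textsl{Cartesian product} $X\square Y$ has vertex set $V(X)\times V(Y)$, and two pairs are adjacent if they agree in one coordinate and are adjacent in the other. We write $X^k$ for the product of $k$ copies of $X$. For finite $X$ we have $I(X)\le i(X)$ and $I(X^k)=I(X)$. We also need the following monotonicity.

\begin{thm}[Hahn, Hell and Poljak \cite{HHP}]\label{thm:monotone}
If $X$ and $Y$ are finite graphs and $X\to Y$, then $I(Y)\le I(X)$.
\end{thm}

For a group $G$ and an inverse-closed set $S\subseteq G\setminus\{1\}$, the Cayley graph $\Cay(G,S)$ has vertex set $G$, with $g\sim h$ when $g^{-1}h\in S$. The next lemma is the argument from the introduction. It is standard for finite groups (see \cite{HHP,LLT}), and we state it for compact ones.

\begin{lem}\label{lem:product}
Let $G$ be a compact group with Haar probability measure $\mu$, and let $A$ be a Borel independent set in a normal Cayley graph $\Cay(G,S)$. If $X$ is a finite graph and $X\to\Cay(G,S)$, then $I(X)\ge\mu(A)$.
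\end{lem}

\begin{proof}
Let $\xi$ be the homomorphism, and define $\xi_k(x)=\xi(x_1)\cdots\xi(x_k)$ for $x\in V(X^k)$. If $x$ and $y$ are adjacent and differ in coordinate $j$, then $\xi_k(x)^{-1}\xi_k(y)$ is conjugate to $\xi(x_j)^{-1}\xi(y_j)$, so it lies in $S$. Hence $\{x:g\,\xi_k(x)\in A\}$ is independent for every $g\in G$. Its density in $V(X^k)$, averaged over $g$, is $\mu(A)$.
\end{proof}

It follows that $I(Z)=i(Z)$ for every finite normal Cayley graph $Z$, and that $\Ifin(X)\le I(X)$. Weakly hom-idempotent graphs give nothing more, by the next lemma; we recall its proof.

\begin{lem}[Larose, Laviolette and Tardif \cite{LLT}]\label{lem:llt}
Let $Y$ be a finite graph with $Y^{k+1}\to Y^k$ for some $k\ge1$. Then there is a finite normal Cayley graph $Z$ with $Y\to Z$ and $i(Z)=I(Y)$.
\end{lem}

\begin{proof}
By induction $Y^{2k}\to Y^k$, so the core $W$ of $Y^k$ admits a homomorphism $f\colon W\square W\to W$. Each map $f(\cdot,y)$ is an endomorphism of a core, and hence an automorphism. Let $S$ be the set of automorphisms that send every vertex of $W$ to a neighbour. This set is closed under inversion and conjugation, so $Z=\Cay(\Aut(W),S)$ is normal. The map $y\mapsto f(\cdot,y)$ is a homomorphism from $W$ to $Z$, and evaluation at a fixed vertex is a homomorphism from $Z$ to $W$. Thus $Y\to Y^k\to Z\to Y^k$, and Theorem~\ref{thm:monotone} gives $i(Z)=I(Z)=I(Y^k)=I(Y)$.
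\end{proof}

\section{Borsuk graphs and the quaternions}\label{sec:borsuk}

Let $d$ be the geodesic distance on the unit sphere $\Sph^n$. For $0<\theta<\pi$, the \textsl{Borsuk graph} $B_n(\theta)$ has vertex set $\Sph^n$, with $x\sim y$ when $d(x,-y)\le\theta$. We will often use two simple facts: $x$ is adjacent to $-x$, and if $d(x,x')\le\theta$ then $-x$ is a common neighbour of $x$ and $x'$.

A \textsl{$t$-net} is a maximal subset of $\Sph^2$ whose points are at pairwise distance greater than $t$. Every point of the sphere is within $t$ of the net. By comparing areas, a $t$-net with $t\le1$ has $O(t^{-2})$ points, and $O(1)$ of them lie in any cap of radius $4t$. Here and below, implied constants are absolute.

For $0<\theta\le1/4$, fix a $(\theta/2)$-net and let $X_\theta$ be the subgraph of $B_2(2\theta)$ that it induces. This graph has $O(\theta^{-2})$ vertices and maximum degree $O(1)$. Let $\nu_\theta$ send each point of $\Sph^2$ to the nearest point of the net, with ties broken by a fixed ordering. By the triangle inequality, this is a Borel homomorphism
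\[
  \nu_\theta\colon B_2(\theta)\to X_\theta .
\]

\begin{prop}\label{prop:quaternion}
For $0<\theta\le1/4$ we have
\[
  \frac\theta8\le\frac12-I(X_\theta)\le\frac{2\theta}{\pi}.
\]
\end{prop}

\begin{proof}
Regard $\Sph^2$ as an equator of the group $\Sph^3$ of unit quaternions. The metric $d$ is invariant under left and right multiplication, and $-1$ is central. Hence $B_3(2\theta)$ is the normal Cayley graph of $\Sph^3$ whose connection set is the closed ball of radius $2\theta$ about $-1$, and $X_\theta$ is a subgraph of it. An open cap of radius $\pi/2-\theta$ is independent, and its measure is
\[
  \frac2\pi\int_0^{\pi/2-\theta}\sin^2t\,dt\ge\frac12-\frac{2\theta}\pi .
\]
Lemma~\ref{lem:product} now gives the second inequality.

For the first, let $m$ be the least odd integer with $m\ge\pi/\theta$, so that $m\le4/\theta$. Taking $m$ steps of length $\pi-\pi/m$ around a great circle gives a closed walk in $B_2(\theta)$. Therefore $C_m\to X_\theta$, and by Theorem~\ref{thm:monotone} we have $I(X_\theta)\le i(C_m)=\frac12-\frac1{2m}\le\frac12-\frac\theta8$.
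\end{proof}

The proof passes from $\Sph^2$ to $\Sph^3$ because $B_2(\theta)$ has no multiplication of its own, even a discontinuous one. We record the precise statement, although it is not needed later.

\begin{prop}\label{prop:hopf}
Let $n\ge1$ and $0<\theta<\pi/12$. Then $B_n(\theta)\square B_n(\theta)\to B_n(\theta)$ if and only if $n\in\{1,3,7\}$.
\end{prop}

\begin{proof}
Multiplication of unit complex numbers, quaternions or octonions is a linear isometry in each variable, so it is a homomorphism of the required kind.

Conversely, let $f$ be such a homomorphism. Moving one argument of $f$ by at most $\theta$ moves its value by at most $2\theta$, and negating one argument negates the value up to an error of at most $\theta$. Choose a finite continuous partition of unity $(\varphi_a)$ on $\Sph^n$, with $\varphi_a$ supported within distance $\theta$ of the point $a$, and set
\[
 \Phi(x,y)=\sum_{\eps,\eps'=\pm1}\ \sum_{a,b}\varphi_a(\eps x)\,\varphi_b(\eps'y)\,\eps\eps'f(a,b).
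\]
Each vector $\eps\eps'f(a,b)$ that has a non-zero coefficient is within $6\theta<\pi/2$ of $f(x,y)$, so $\Phi$ never vanishes. Thus $\Phi/|\Phi|$ is a continuous map $\Sph^n\times\Sph^n\to\Sph^n$ that is odd in each variable. By Borsuk's theorem it has odd degree in each variable, and so its Hopf construction $\Sph^{2n+1}\to\Sph^{n+1}$ has odd Hopf invariant. By Adams' theorem \cite{Adams}, this happens only when $n\in\{1,3,7\}$.
\end{proof}

\section{From independent sets to characters}\label{sec:characters}

By a \textsl{trace} on a finite group $G$ we mean a positive definite class function $\tau$ with $\tau(1)=1$. Equivalently, $\tau$ is a convex combination of the normalized irreducible characters. We extend $\tau$ linearly to the group algebra $\C G$ and write $\|a\|_\tau=\tau(a^*a)^{1/2}$. This seminorm is invariant under left and right multiplication by elements of $G$.

Our aim in this section is to find a trace for which the connection set is close to $-1$. The tool is the following lemma on product sets.

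\begin{lem}[{Petridis \cite[Proposition~2.1]{Pet}}]\label{lem:petridis}
Let $B$ and $S$ be finite non-empty subsets of a group. Suppose that $|BS|=\lambda|B|$ and that $|B'S|\ge\lambda|B'|$ for all $B'\subseteq B$. Then $|CBS|\le\lambda|CB|$ for every finite set $C$.
\end{lem}

\begin{lem}\label{lem:buser}
Let $\eta>0$, and let $\Cay(G,S)$ be a finite normal Cayley graph with independence ratio at least $\frac12-\eta$. Then there is a trace $\tau$ on $G$ such that $\|1+s\|_\tau\le200\eta$ for all $s\in S$.
\end{lem}

\begin{proof}
Every trace satisfies $\|1+s\|_\tau\le2$, so we may assume that $\eta\le1/100$ and $S\neq\emptyset$. Let $A$ be a maximum independent set. Since $A$ and $AS$ are disjoint,
\[
 \frac{|AS|}{|A|}\le\frac{1+2\eta}{1-2\eta}\le1+5\eta .
\]
Choose a non-empty $B\subseteq A$ that minimizes $\lambda=|BS|/|B|$, and put $B_k=BS^k$. As $S$ is closed under conjugation, $B_k=S^kB$. Lemma~\ref{lem:petridis} with $C=S^k$ gives $|B_{k+1}|\le\lambda|B_k|$. Let $r=\lfloor1/(25\eta)\rfloor$. Then $r\ge1/(50\eta)$, and
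\begin{equation}\label{eq:growth}
  |B_{2r-1}|\le(1+5\eta)^{2r}|B|\le e^{2/5}|B|\le\tfrac32|B| .
\end{equation}

Since $S$ is inverse-closed, $B_k\subseteq B_{k+2}$. Define functions on $G$ by
\[
  f_0=\sum_{j=0}^{r-1}1_{B_{2j}},\qquad f_1=\sum_{j=0}^{r-1}1_{B_{2j+1}},\qquad F=f_0-f_1 .
\]
The set $B_1$ is disjoint from $B$, is contained in $B_{2r-1}$, and has at least $|B|$ elements. So \eqref{eq:growth} gives $|B\cap B_{2r-1}|\le|B|/2$. On $B\setminus B_{2r-1}$ we have $F=r$, and hence, in $\ell^2(G)$,
\[
  \|F\|\ge r\sqrt{|B|/2}.
\]

Now let $s\in S$ and $g\in G$. If one of $g$ and $gs$ lies in $B_k$, then the other lies in $B_{k+1}$. It follows that
\[
  0\le f_1(gs)-f_0(g)\le1,\qquad 0\le f_1(g)-f_0(gs)\le1 .
\]
The first difference is zero unless $gs\in B_{2r-1}$, and the second is zero unless $g\in B_{2r-1}$. Their sum is $-F(g)-F(gs)$. Writing $(R_sF)(g)=F(gs)$, we obtain
\begin{equation}\label{eq:rayleigh}
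  \frac{\|F+R_sF\|}{\|F\|}\le\frac{2\sqrt{3|B|/2}}{r\sqrt{|B|/2}}=\frac{2\sqrt3}{r}\le200\eta .
\end{equation}
Finally, the function
\[
  \tau(g)=\frac1{|G|\,\|F\|^2}\sum_{h\in G}\langle R_{hgh^{-1}}F,F\rangle
\]
is a trace. For this trace, $\|1+s\|_\tau^2$ is the average of $\|F+R_{s'}F\|^2/\|F\|^2$ over the conjugates $s'$ of $s$. All of these conjugates lie in $S$, so \eqref{eq:rayleigh} applies to each of them.
\end{proof}

Composing with $\nu_\theta$ gives the form in which we use the lemma.

\begin{cor}\label{cor:sphere}
Suppose that $X_\theta$ maps to a normal Cayley graph of a finite group $G$ with independence ratio at least $\frac12-\eta$, where $\eta>0$. Then there are a trace $\tau$ on $G$ and a Borel map $u\colon\Sph^2\to G$ such that $\|u(x)+u(y)\|_\tau\le200\eta$ whenever $d(x,-y)\le\theta$.
\end{cor}

\begin{proof}
Let $\xi$ be the homomorphism and put $u=\xi\circ\nu_\theta$. If $d(x,-y)\le\theta$, then $s=u(x)^{-1}u(y)$ lies in the connection set, and $\|u(x)+u(y)\|_\tau=\|1+s\|_\tau$. Apply Lemma~\ref{lem:buser}.
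\end{proof}

\section{Cayley graphs of abelian groups}\label{sec:abelian}

A trace on an abelian group is a probability distribution on its linear characters. In this case Corollary~\ref{cor:sphere} gives a random map from the sphere to the unit circle that is nearly odd and nearly continuous. The next lemma limits how good such a map can be. Its proof uses a maximal function to sum over scales, as is done in \cite{Ngu}.

\begin{lem}\label{lem:vortex}
There are constants $c,\theta_0>0$ with the following property. Let $0<\theta\le\theta_0$ and let $\Omega$ be a probability space. Let $u\colon\Sph^2\to L^2(\Omega)$ be a Borel map with finitely many values, each of which is a complex function of modulus one. If
\[
  \|u(x)+u(y)\|_2\le\delta\qquad\text{whenever }d(x,-y)\le\theta,
\]
then $\delta\ge c\,\theta\sqrt{\log(1/\theta)}$.
\end{lem}

\begin{proof}
We may assume that $\delta\le\sqrt\theta$, as otherwise the conclusion holds with $c=1$. We regard each $u(x)$ as a random variable on $\Omega$. For $0<t\le\pi/2$, let $p(t)$ be the probability that $|u(x)-u(y)|>1/3$, where $(x,y)$ is a uniformly random pair of points at distance $t$, chosen independently of $\omega\in\Omega$.

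We first bound $p(t)$ from below. Take a $(t/2)$-net, and let $E$ be the set of pairs $(x,y)$ of its points with $d(x,-y)\le t$. Then $|E|\le C_0t^{-2}$ for an absolute constant $C_0$. For each $(x,y)\in E$, fix a point $z$ at distance exactly $t$ from both $x$ and $-y$.

Fix a rotation $R$ and an outcome $\omega$. Divide the unit circle into three half-open arcs of equal length, and colour a point $x$ of the net by the arc containing $u(Rx)$. For each colour, take the union of the closed caps of radius $t/2$ about the points of that colour. These three closed sets cover $\Sph^2$, so one of them contains an antipodal pair, by the Lyusternik--Shnirel'man form of the Borsuk--Ulam theorem \cite[Theorem~2.1.1]{Mat}. Hence some $(x,y)\in E$ is monochromatic, and for this pair $|u(Rx)+u(Ry)|>1$. At least one of
\[
  |u(Rx)-u(Rz)|,\qquad|u(Rz)-u(-Ry)|,\qquad|u(-Ry)+u(Ry)|
\]
therefore exceeds $1/3$. Now let $R$ and $\omega$ be random. For a given pair in $E$, each of the first two quantities exceeds $1/3$ with probability $p(t)$. By Markov's inequality, the third does so with probability at most $9\delta^2$. Thus $1\le C_0t^{-2}(2p(t)+9\delta^2)$, and since $\delta^2\le\theta$,
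\begin{equation}\label{eq:lower}
  p(t)\ge\frac{t^2}{4C_0}\qquad\text{for }\sqrt{18C_0\theta}\le t\le\frac\pi2 .
\end{equation}

Next we bound a sum of these probabilities from above. Let $N=\lceil2\pi/\theta\rceil$ and $h=2\pi/N$, so that $\theta/2\le h\le\theta$. Take $N$ equally spaced points on a great circle and apply a random rotation, obtaining points $x_l$ for $l\in\Z_N$. Put
\[
  a_l=|u(x_{l+1})-u(x_l)|,\qquad M_l=\sup_{r\ge1}\frac{a_l+\dots+a_{l+r-1}}r .
\]
Since $x_l$ and $x_{l+1}$ have a common neighbour in $B_2(\theta)$, we have $\mathbb E\,a_l^2\le4\delta^2$. The Hardy--Littlewood maximal inequality for one-sided averages gives $\sum_lM_l^2\le4\sum_la_l^2$. The $M_l$ are identically distributed, so $\mathbb E\,M_0^2\le16\delta^2$. If $|u(x_{2^j})-u(x_0)|>1/3$, then $2^{-j}<3M_0$, and the sum of $4^{-j}$ over all $j$ with $2^{-j}<3M_0$ is at most $12M_0^2$. Taking expectations,
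\begin{equation}\label{eq:upper}
  \sum_{j\ge0,\ 2^jh\le\pi/2}4^{-j}p(2^jh)\le192\,\delta^2 .
\end{equation}

When $\theta$ is small enough, there are at least $\frac13\log_2(1/\theta)$ integers $j\ge0$ for which $t=2^jh$ lies in the range of \eqref{eq:lower}. Each of them contributes at least $h^2/(4C_0)\ge\theta^2/(16C_0)$ to the left side of \eqref{eq:upper}, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:abelian}
There are constants $c_1,c_2>0$ such that, for all sufficiently small $\theta$,
\[
  c_1\,\theta\sqrt{\log(1/\theta)}\le\frac12-\Iab(X_\theta)\le c_2\,\theta\log(1/\theta).
\]
\end{thm}

\begin{proof}
Suppose that $X_\theta$ maps to a Cayley graph of a finite abelian group $G$ with independence ratio $\frac12-\eta$. Then $\eta>0$, by Lemma~\ref{lem:product} and Proposition~\ref{prop:quaternion}. Let $\tau$ and $u$ be given by Corollary~\ref{cor:sphere}, and let $\Omega$ be the dual group with the probability distribution defined by $\tau$. Elements of $G$ are functions of modulus one on $\Omega$, and $\|\cdot\|_\tau$ is the norm of $L^2(\Omega)$. Lemma~\ref{lem:vortex} gives $200\eta\ge c\,\theta\sqrt{\log(1/\theta)}$, which proves the first inequality.

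For the second we construct a Cayley graph. For $x=(x_1,x_2,x_3)\in\Sph^2$, put $w(x)=x_1+ix_2$, and away from the poles put $v(x)=w(x)/|w(x)|$. The map $v$ is odd, so for an edge $xy$ of $X_\theta$ and a random rotation $R$ we have, almost surely,
\[
  |v(Rx)+v(Ry)|\le\min\{2,\ 4\theta/|w(Rx)|\}.
\]
The probability that $|w(Rx)|\le r$ is at most $r^2$, so the expected square of the right side is $O(\theta^2\log(1/\theta))$.

Let $q=\lceil1/\theta\rceil$, and let $G$ be the direct product of $N$ copies of the group of complex $q$-th roots of unity. Choose independent random rotations $R_1,\dots,R_N$, and define $\xi\colon V(X_\theta)\to G$ by letting $\xi(x)_j$ be the $q$-th root of unity nearest to $v(R_jx)$. Rounding changes each value by $O(\theta)$. By the law of large numbers, for all large $N$ the rotations can be chosen so that
\[
  \frac1N\sum_{j=1}^N|1+s_j|^2\le\sigma^2\qquad\text{for all }s\in S:=\{\xi(x)^{-1}\xi(y):x\sim y\},
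\]
where $\sigma$ is an absolute constant times $\theta\sqrt{\log(1/\theta)}$. For small $\theta$ we have $\sigma<2$, so $1\notin S$ and $X_\theta\to\Cay(G,S)$. Note that $|S|=O(\theta^{-2})$.

Put $F(g)=N^{-1/2}\sum_j\re g_j$ and $T=\sigma\sqrt{6\log(1/\theta)}$, and let
\[
  A=\{g\in G: F(g)>T\text{ and }F(g)+F(gs)\le T\text{ for all }s\in S\}.
\]
If $g\in A$ and $s\in S$, then $F(gs)<0$, so $A$ is independent. For uniformly random $g$, the quantity $F(g)+F(gs)$ is a sum of independent terms of mean zero, bounded in modulus by $|1+s_j|/\sqrt N$. By Hoeffding's inequality it exceeds $T$ with probability at most $\exp(-T^2/2\sigma^2)=\theta^3$. As $N\to\infty$, the law of $F(g)$ tends to a centred normal law of variance $1/2$, so $F(g)>T$ with probability at least $\frac12-T$ when $N$ is large. Hence $A$ has density at least $\frac12-T-|S|\theta^3=\frac12-O(\theta\log(1/\theta))$.
\end{proof}

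\section{Normal Cayley graphs of arbitrary finite groups}\label{sec:finite}

Lemma~\ref{lem:vortex} is false for unitary matrices in place of functions, since $\Sph^2$ sits inside the unit quaternions. We must therefore use the finiteness of the group. In this section we show that a Lipschitz sphere in a limit of finite groups lies in a coset of an abelian subgroup, where the lemma does apply.

\subsection{Commutators in finite groups}

The following theorem depends on the classification of finite simple groups. We state only the case that we need, and write $[g,h]=g^{-1}h^{-1}gh$.

\begin{thm}[{Nikolov and Segal \cite[Theorem~1.2]{NS}}]\label{thm:ns}
For every $r$ there is an integer $e(r)$ with the following property. If $\{g_1,\dots,g_r\}$ is an inverse-closed generating set of a finite group $H$, then every element of $[H,H]$ is a product of at most $e(r)$ commutators of the form $[k,g_j]$ with $k\in H$.
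\end{thm}

The next consequence, and its use to show that one-parameter subgroups commute, are taken from Nikolov, Schneider and Thom \cite{NST}.

\begin{lem}\label{lem:commutator}
There is a constant $C_1$ such that, for every finite group $G$, every trace $\tau$ on $G$, all $g,h\in G$ and all positive integers $k$,
\[
  \bigl\|[g^k,h^k]-1\bigr\|_\tau\le C_1\bigl(\|g-1\|_\tau+\|h-1\|_\tau\bigr).
\]
\end{lem}

\begin{proof}
The function $\ell(g)=\|g-1\|_\tau$ is subadditive, and is invariant under inversion and conjugation. Hence $\ell([a,b])\le2\ell(b)$ for all $a,b\in G$. Apply Theorem~\ref{thm:ns} to $H=\langle g,h\rangle$ with the generators $g^{\pm1},h^{\pm1}$. Since $[g^k,h^k]\in[H,H]$, we may take $C_1=2e(4)$.
\end{proof}

\subsection{Lipschitz spheres in a limit of finite groups}

We take limits in the setting of tracial von Neumann algebras, for which we refer to \cite{AP}. Such an algebra $M$ carries a faithful normal tracial state $\tau$, and $L^2(M)$ is the Hilbert space obtained by completing $M$ in the norm $\|a\|_2=\tau(a^*a)^{1/2}$. We use four standard facts.
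\begin{enumerate}[label=(\alph*)]
\item The adjoint, and multiplication on either side by a unitary of $M$, extend to isometries of $L^2(M)$. In particular, $\|\cdot\|_2$ gives a bi-invariant metric on the unitary group. If unitaries $g_h$ tend to $1$ in this metric, then $g_ha\to a$ for each $a\in L^2(M)$.
\item A self-adjoint element $D$ of $L^2(M)$ is a self-adjoint operator affiliated with $M$, and its spectral distribution has finite second moment. So the $e^{itD}$ form a one-parameter group of unitaries in $M$, and $\|e^{itD}-1-itD\|_2=o(t)$ as $t\to0$, by dominated convergence.
\item If $M$ is commutative, then $M\cong L^\infty(\Omega)$ for a probability space $\Omega$, with $\tau$ given by the expectation.
\item Given a sequence $(M_j,\tau_j)$ and a non-principal ultrafilter $\mathcal U$, take the sequences $(a_j)$ that are bounded in operator norm, modulo those with $\lim_{\mathcal U}\|a_j\|_2=0$. The result is a tracial von Neumann algebra, the \textsl{ultraproduct}, in which $\|(a_j)\|_2=\lim_{\mathcal U}\|a_j\|_2$.
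\end{enumerate}

\begin{lem}\label{lem:abelianize}
Let $\mathcal G$ be a group of unitaries in a tracial von Neumann algebra $M$, and suppose that
\begin{equation}\label{eq:commutator}
  \bigl\|[g^k,h^k]-1\bigr\|_2\le C_1\bigl(\|g-1\|_2+\|h-1\|_2\bigr)
\end{equation}
for all $g,h\in\mathcal G$ and $k\ge1$. If $U\colon\Sph^2\to\mathcal G$ is Lipschitz with respect to $\|\cdot\|_2$ and $U(x_0)=1$ for some $x_0$, then the values of $U$ commute with one another.
\end{lem}

\begin{proof}
Let $P$ be the set of unitaries of the form $\lim_{k\to\infty}g_k^{\,k}$, where $g_k\in\mathcal G$ and $g_k\to1$. By \eqref{eq:commutator}, any two elements of $P$ commute. So the closed subgroup $N$ of the unitary group generated by $P$ is abelian. Every point of $\Sph^2$ is joined to $x_0$ by a geodesic, so it suffices to show that a Lipschitz curve $\gamma\colon[0,1]\to\mathcal G$ with $\gamma(0)=1$ stays in $N$.

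A Lipschitz curve in a Hilbert space is differentiable almost everywhere. Let $t\in(0,1)$ be a point at which $\gamma$ is differentiable in $L^2(M)$, and write
\[
  g_h:=\gamma(t)^{-1}\gamma(t+h)=1+ihD+o(h),\qquad D\in L^2(M).
\]
Divide the identity $g_h^*-1=-g_h^*(g_h-1)$ by $h$ and let $h\to0$. By (a), this gives $D^*=D$. Then (b) gives
\begin{equation}\label{eq:tangent}
  \|g_h-e^{ihD}\|_2=o(h).
\end{equation}
For fixed real $r$, bi-invariance of the metric and \eqref{eq:tangent} imply that
\[
  \bigl\|(g_{r/k})^k-e^{irD}\bigr\|_2\le k\,\bigl\|g_{r/k}-e^{irD/k}\bigr\|_2\longrightarrow0
  \qquad\text{as }k\to\infty .
\]
Hence $e^{irD}\in P$ for every $r$.

Let $\varphi(t)$ be the distance from $\gamma(t)$ to $N$. This is a Lipschitz function with $\varphi(0)=0$. At a point $t$ as above, \eqref{eq:tangent} shows that $\gamma(t+h)$ is within $o(h)$ of $\gamma(t)e^{ihD}$. The latter is at distance exactly $\varphi(t)$ from $N$, because $e^{ihD}\in N$. So $\varphi'(t)=0$ for almost every $t$, and $\varphi$ vanishes identically.
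\end{proof}

\begin{thm}\label{thm:main}
We have
\[
  \lim_{\theta\to0}\ \frac{\frac12-\Ifin(X_\theta)}{\theta}=\infty .
\]
\end{thm}

\begin{proof}
Suppose not. Then there are a constant $K$ and a sequence $\theta_j\to0$ such that $X_{\theta_j}$ maps to a normal Cayley graph of a finite group $G_j$ with independence ratio at least $\frac12-K\theta_j$. Put $L=200K$. Corollary~\ref{cor:sphere} provides traces $\tau_j$ and maps $u_j\colon\Sph^2\to G_j$ with
\[
  \|u_j(x)+u_j(y)\|_{\tau_j}\le L\theta_j\qquad\text{whenever }d(x,-y)\le\theta_j .
\]
Two points at distance at most $\theta_j$ have a common neighbour in $B_2(\theta_j)$, so their images are within $2L\theta_j$ of each other. Subdividing a geodesic, we find that for all $x,y\in\Sph^2$,
\begin{equation}\label{eq:coarse}
  \|u_j(x)-u_j(y)\|_{\tau_j}\le2L\bigl(d(x,y)+\theta_j\bigr),\qquad
  \|u_j(x)+u_j(-x)\|_{\tau_j}\le L\theta_j .
\end{equation}

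Let $M_j$ be the quotient of $\C G_j$ by the ideal on which $\|\cdot\|_{\tau_j}$ vanishes. It is a direct sum of matrix algebras, and $\tau_j$ is a faithful tracial state on it. Let $M$ be an ultraproduct of the $M_j$, and let $\mathcal G$ be the image of $\prod_jG_j$ in $M$. By Lemma~\ref{lem:commutator}, the group $\mathcal G$ satisfies \eqref{eq:commutator}. Let $U(x)\in\mathcal G$ be the class of the sequence $(u_j(x))$. By \eqref{eq:coarse},
\[
  \|U(x)-U(y)\|_2\le2L\,d(x,y),\qquad U(-x)=-U(x).
\]
Both properties are preserved if we multiply $U$ on the left by $U(x_0)^{-1}$, so we may assume that $U(x_0)=1$. By Lemma~\ref{lem:abelianize}, the values of $U$ are commuting unitaries. They generate a commutative von Neumann algebra, so by (c) we may regard them as functions of modulus one on a probability space.

Now let $0<\theta\le\min\{\theta_0,1/4\}$, and put $u=U\circ\nu_\theta$. This is a Borel map with finitely many values. If $d(x,-y)\le\theta$, then
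\[
  \|u(x)+u(y)\|_2=\|U(\nu_\theta(x))-U(-\nu_\theta(y))\|_2\le4L\theta .
\]
Lemma~\ref{lem:vortex} gives $4L\ge c\sqrt{\log(1/\theta)}$. Since $L$ does not depend on $\theta$, this is a contradiction for small $\theta$.
\end{proof}

We collect the consequences in a form that mentions only finite graphs.

\begin{cor}\label{cor:summary}
There is a constant $\Delta$ such that, for every $K>1$, there is a finite graph $X$ of maximum degree at most $\Delta$ with $I(X)<\frac12$ and the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $\frac12-\Ifin(X)\ge K\bigl(\frac12-I(X)\bigr)$. In particular, $\Ifin(X)<I(X)$.
\item Every finite weakly hom-idempotent graph $Y$ with $X\to Y$ satisfies $\frac12-I(Y)\ge K\bigl(\frac12-I(X)\bigr)$.
\item We have $\chi_g(X)-2\ge K\bigl(\chi_F(X)-2\bigr)>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $X=X_\theta$ with $\theta$ small. Part (a) follows from Proposition~\ref{prop:quaternion} and Theorem~\ref{thm:main}. For (b), Lemma~\ref{lem:llt} shows that $I(Y)\le\Ifin(X)$. For (c), use (a), the inequalities $\Iab\le\Ifin\le I$, and the identity $1/z-2=(2/z)\bigl(\frac12-z\bigr)$.
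\end{proof}

\begin{rem}
Part (c) also follows from Proposition~\ref{prop:quaternion} and Theorem~\ref{thm:abelian}, so it does not need the classification. That route shows in addition that $\exp(O(K^2))$ vertices suffice for (c). The proof of Theorem~\ref{thm:main} is by compactness, and gives no bound on the number of vertices needed for (a) or (b).
\end{rem}

\section{Conclusions and open problems}

The graph $X_\theta$ and all of its powers are finite, but the independent sets that we found in those powers are defined by an infinite group. Theorem~\ref{thm:main} shows that this cannot be avoided by approximation: for small $\theta$, no sequence of finite normal Cayley graphs approaches their density. It is natural to ask whether compact groups are enough.

\begin{prob}
Is $I(X)$ always the supremum of the lower bounds given by Lemma~\ref{lem:product}, taken over all compact groups?
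\end{prob}

Our separation is an unbounded factor in the distance from $\frac12$, but it is small in absolute terms. By Theorem~\ref{thm:abelian}, the graphs $X_\theta$ cannot give more, since $\Iab(X_\theta)\to\frac12$. Groups of large dimension, such as direct powers of the unit quaternions, may behave differently.

\begin{prob}
Is there a sequence of graphs along which $I$ tends to $\frac12$ while $\Ifin$ stays bounded away from $\frac12$? Is the ratio $I/\Ifin$ unbounded?
\end{prob}

Finally, we do not know whether non-abelian finite groups are of any help for the graphs $X_\theta$.

\begin{prob}
Determine the orders of magnitude of $\frac12-\Iab(X_\theta)$ and $\frac12-\Ifin(X_\theta)$ as $\theta\to0$. In particular, does the lower bound of Theorem~\ref{thm:abelian} hold for all finite groups?
\end{prob}

\end{document}
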